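\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[textheight=650pt,textwidth=16.5cm]{geometry}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hX}{\widehat{\mathcal{X}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{asmp}{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newtheorem{exm}{Example}

\begin{document}

\title[Condensation for interacting Bessel-like processes]{Large deviations and condensation for interacting Bessel-like processes}
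\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large deviations of mean-field diffusions on the half-line whose diffusion coefficient $\sigma$ vanishes like $\sqrt x$ at the origin. Ichiba and Shkolnikov stated a large deviation principle for such systems in a topology that controls first moments. We show that a principle in that topology holds if and only if $\sigma(x)=o(\sqrt x)$ at infinity. It fails for $\sigma(x)=c\sqrt x$, because a vanishing fraction of the particles can carry a macroscopic part of the mean. Once this condensate is added to the state, we obtain a full large deviation principle, without assuming that the coefficients have asymptotics at infinity. When they do, the cost of the condensate is explicit. As an application, we compute the exponential rate at which a bank of macroscopic size appears in a model of interbank lending.
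\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the particle systems on $\rr_+=[0,\infty)$ defined by
\begin{equation}\label{SDE}
\dd X_i(t)=b(X_i(t),\rho^n(t))\,\dd t+\sigma(X_i(t))\,\dd W_i(t),\quad i=1,\ldots,n,\quad t\in[0,T].
\end{equation}
Here the $W_i$ are independent standard Brownian motions, $\rho^n=\frac1n\sum_{i}\delta_{X_i}$ is the empirical measure of the paths, and $\rho^n(t)$ is its marginal at time $t$. The coefficient $\sigma$ is degenerate and non-Lipschitz at $0$, the basic case being $\sigma(x)=c\sqrt x$. Large deviations for \eqref{SDE} were studied by Ichiba and Shkolnikov \cite{IS}. We correct and extend their main theorem.

\medskip

We first fix the spaces. Let $\cC=C([0,T],\rr_+)$, with the supremum norm $\|\cdot\|$. For $S=\rr_+$ or $S=\cC$, let $M_1(S)$ denote the probability measures on $S$ with the weak topology, and $\tilde M_1(S)$ those with a finite first moment, with the $1$-Wasserstein distance $d_1$. We write $\la\mu,F\ra=\int F\,\dd\mu$ and $\la\mu\ra=\int x\,\dd\mu(x)$. The space $\cX$ of \cite{IS} consists of the $\gamma\in M_1(\cC)$ whose marginals $\gamma(t)$ form a continuous path in $\tilde M_1(\rr_+)$. Convergence in $\cX$ means weak convergence together with uniform $d_1$-convergence of the marginals. Equivalently, it means weak convergence together with uniform convergence of the means. Therefore $\gamma\mapsto(\gamma,\la\gamma(\cdot)\ra)$ identifies $\cX$ with a topological subspace of the Polish space
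\[
\hX=\big\{(\gamma,m)\in M_1(\cC)\times\cC:\ \la\gamma(t)\ra\le m(t)\text{ for all }t\in[0,T]\big\}.
\]
We call
\[
z(t)=m(t)-\la\gamma(t)\ra\ge0
\]
the \emph{condensate} of $(\gamma,m)$. It is the part of the mean that has escaped to infinity, and $\cX=\{z\equiv0\}$.

\begin{asmp}\label{A1}
There are constants $K$ and $K_R$, $R>0$, for which the following hold.
\begin{enumerate}[(a)]
\item We have $|b(x,\mu)|\le K(1+x+\la\mu\ra)$. Whenever $\la\mu\ra,\la\nu\ra\le R$,
\[
b(0,\mu)\ge1/K_R,\qquad |b(x,\mu)-b(y,\nu)|\le K_R\big(|x-y|+(1+y)\,d_1(\mu,\nu)\big).
\]
\item We have $\sigma(x)=\sqrt x\,g(x)$, with $g$ continuous and $0<g\le\sqrt K$. For distinct $x,y\le R$ we have $|\sigma(x)-\sigma(y)|\le\Theta_R(|x-y|)$, where $\Theta_R>0$ is a Borel function with $\int_{0+}\Theta_R(a)^{-2}\,\dd a=\infty$. In addition,
\begin{equation}\label{Q}
x\,\sigma(y)^2\le K(x+y)\,\sigma(x)^2,\quad x,y\in\rr_+.
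\end{equation}
\item The initial values are deterministic, and $\rho^n(0)\to\lambda$ in $\tilde M_1(\rr_+)$.
\end{enumerate}
\end{asmp}

Condition \eqref{Q} is automatic if $\inf g>0$. It also holds if $\sigma$ is nondecreasing and $g$ is nonincreasing. It gives $g(y)^2\le2Kg(x)^2$ for $y\ge x$, so either $\inf g>0$ or $g(x)\to0$ as $x\to\infty$.

A \emph{controlled solution} is a nonnegative weak solution, with law in $\cX$, of
\begin{equation}\label{ctrl}
\dd Y(t)=\big(b(Y(t),\cL(Y(t)))+\sigma(Y(t))u(t)\big)\dd t+\sigma(Y(t))\,\dd W(t),\quad\cL(Y(0))=\lambda.
\end{equation}
Here $\cL$ denotes the law and, as in \cite{BDF}, $u$ is progressively measurable for some filtration in which $W$ is a Brownian motion. The \emph{cost} of the solution is $\frac12\ev\int_0^Tu^2\,\dd t$. For $\gamma\in\cX$, let $J(\gamma)$ be the infimum of the costs of controlled solutions with law $\gamma$, where $\inf\emptyset=\infty$. All large deviation principles below have scale $n$.

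\begin{thm}[Large deviation principle]\label{T1}
Under Assumption \ref{A1}, the sequence $\rho^n$ satisfies a large deviation principle on $\hX$ with the good rate function
\begin{equation}\label{I}
I(\xi)=\sup_{O\ni\xi\text{ open}}\ \inf_{\gamma\in O\cap\cX}J(\gamma).
\end{equation}
Moreover, $I=J$ on $\cX$.
\end{thm}

Theorem 1 of \cite{IS} asserts a large deviation principle on $\cX$ itself. The next result says exactly when there is one.

\begin{thm}[Dichotomy]\label{T2}
Let Assumption \ref{A1} hold.
\begin{enumerate}[(i)]
\item If $g(x)\to0$ as $x\to\infty$, then $\rho^n$ satisfies a large deviation principle with good rate function $J$ on $\cX$, and even on $\tilde M_1(\cC)$.
\item Otherwise, $\rho^n$ satisfies no large deviation principle on $\cX$, with any rate function.
\end{enumerate}
\end{thm}

In case (ii) the envelope \eqref{I} can be computed if the coefficients are regular at infinity.

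\begin{asmp}\label{A2}
As $x\to\infty$, $g(x)\to\alpha>0$. There are functions $b(x,\mu,z)$ and $\beta(\mu,z)$ such that $b(x,\mu,z)/x\to\beta(\mu,z)$ as $x\to\infty$, and
\[
\sup_{x\ge0}\frac{|b(x,\mu_k)-b(x,\mu,z)|}{1+x}\to0\quad\text{whenever }\mu_k\to\mu\text{ weakly and }\la\mu_k\ra\to\la\mu\ra+z.
\]
\end{asmp}

Given $(\gamma,m)\in\hX$, let $J_z(\gamma)$ be the infimum of the costs of weak solutions with law $\gamma$ of equation \eqref{ctrl}, with $b(Y(t),\gamma(t),z(t))$ in place of $b(Y(t),\cL(Y(t)))$.

\begin{thm}[Cost of the condensate]\label{T3}
Under Assumptions \ref{A1} and \ref{A2},
\begin{equation}\label{formula}
I(\gamma,m)=J_z(\gamma)+\frac1{2\alpha^2}\int_0^T\frac{\big(\dot z(t)-\beta(\gamma(t),z(t))\,z(t)\big)^2}{z(t)}\,\mathbf 1_{\{z(t)>0\}}\,\dd t.
\end{equation}
The right-hand side is read as $\infty$ unless $z$ is absolutely continuous and $z(0)=0$.
\end{thm}

Condensation has no effect on the typical behavior. In particular, the law of large numbers in \cite{IS} remains valid in our setting.

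\begin{cor}[Exponential law of large numbers]\label{LLN}
Under Assumption \ref{A1}, exactly one $\rho^\infty\in\cX$ is the law of a solution of \eqref{ctrl} with $u=0$. For each neighborhood $O$ of $\rho^\infty$ in $\cX$, we have $\limsup_n\frac1n\log P(\rho^n\notin O)<0$.
\end{cor}

By Theorem \ref{T2}, the main theorem of \cite{IS} is false for $\sigma(x)=c\sqrt x$. At the end of Step 3B of its proof, convergence in $d_1$ is deduced from weak convergence and convergence of the means. However, the limit of the means can exceed the mean of the limit, and the difference is $z$. We also avoid the uniqueness for \eqref{ctrl} claimed in Step 2 there, since the pathwise inequality behind it omits a stochastic integral.

Our regularity conditions are local versions of those in \cite{IS}, and we add two requirements. The first is \eqref{Q}, without which Theorem \ref{T1} is false (Example \ref{ex}). The second is that $b(0,\cdot)$ be bounded away from zero on sets of bounded mean, and not merely positive. This holds in the model that motivated \cite{IS}. It is not needed for Theorem \ref{T2}, nor for Theorem \ref{T1} when $g\to0$ (Remark \ref{pos}). We do not know whether Theorem \ref{T1} needs it when $\inf g>0$.

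\medskip

For non-degenerate mean-field diffusions, the basic large deviation result is due to Dawson and G\"artner \cite{DG}. Budhiraja, Dupuis and Fischer \cite{BDF} allow degenerate noise; see also \cite{Fi}. They assume uniqueness for the controlled equation and weak continuity of the coefficients in the measure, which excludes interaction through the mean. Wasserstein topologies are treated in \cite{CDFM} for additive noise. Chaintron \cite{Ch} treats them for Lipschitz coefficients and bounded $\sigma$, in any dimension and with $\sigma$ allowed to depend on the measure. None of these results covers square-root noise with interaction through the mean.

For independent samples, Sanov's theorem holds in $d_1$ precisely when all exponential moments are finite \cite{WWW}, which already points to Theorem \ref{T2}(ii). When only some exponential moments are finite, L\'eonard and Najim \cite{LN} showed that the relative entropy acquires a singular part. Formula \eqref{formula} is an interacting, dynamical counterpart of their result, in which the singular part acts on the other particles. Its second term has the form of the small-noise action of a square-root diffusion; compare \cite{DRYZ}. A related concentration of energy on few particles occurs in Kac's model \cite{He}.

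The proof of Theorem \ref{T1} has two main ingredients. The first is a feedback control with which a particle can follow an approximate solution of \eqref{ctrl} through the degeneracy at $0$, at a small extra cost. It takes the place of uniqueness. The second is that configurations of $n$ particles with bounded mean fall into $e^{o(n)}$ classes of small $d_1$-diameter. It takes the place of compactness in $\cX$.

\medskip

Section 2 contains the proofs. We introduce approximate solutions in section 2.1 and deduce Corollary \ref{LLN} in section 2.2. The feedback is constructed in section 2.3, and the three theorems are proved in sections 2.4--2.6. Section 3 treats the interbank lending model of \cite{IS}, where $z$ is the capital held by a few very large banks.

\section{Large deviation principle}

Assumption \ref{A1} is in force. Constants $C$ may depend on $T$, the coefficients and a given bound $R$; any further dependence is indicated. We write $m^n(t)=\la\rho^n(t)\ra$ and metrize $\hX$ by
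\[
D\big((\gamma,m),(\gamma',m')\big)=\inf\big\{\ev[1\wedge\|Y-Y'\|]:\ \cL(Y)=\gamma,\ \cL(Y')=\gamma'\big\}+\|m-m'\|.
\]
Both $D$ and $d_1$ are convex in each argument. We use four standard facts.

\begin{enumerate}[(F1)]
\item If continuous nonnegative semimartingales $X$, $Y$ have martingale parts $\int\sigma(X)\,\dd W$ and $\int\sigma(Y)\,\dd W$, then $X-Y$ has no local time at $0$ (\cite[Lemma IX.3.3]{RY}, after localization).
\item Let $B_i(t,\omega,x)$, $x\in\rr_+^n$, be progressively measurable, continuous in $x$, nonnegative when $x_i=0$, and bounded in absolute value by $1+|x|$ times a continuous adapted process. Then, for a given initial value, $\dd X_i=B_i(t,X)\,\dd t+\sigma(X_i)\,\dd W_i$ has an $\rr_+^n$-valued solution on an extension of the filtered space that preserves martingales. This is the existence theorem of \cite{JM}, applied to the coefficients evaluated at the positive parts of the coordinates.
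\item If $Q$ has finite relative entropy $H(Q|P)$ with respect to the law $P$ of $(W_1,\ldots,W_n)$, then there are progressively measurable $u_i$ such that the $W_i-\int_0^\cdot u_i\,\dd t$ are independent $Q$-Brownian motions and $H(Q|P)=\frac12\ev_Q\sum_i\int_0^Tu_i^2\,\dd t$ (see \cite{Fo}).
\item For probability measures $P$, $Q$ and an event $\Gamma$, $Q(\Gamma)\log(1/P(\Gamma))\le H(Q|P)+\log2$.
\end{enumerate}

By (F1), Tanaka's formula and Gronwall's lemma, pathwise uniqueness holds for \eqref{SDE} up to any stopping time, as in Step 1 of the proof in \cite{IS}. With (F2), it follows that \eqref{SDE} has a unique strong solution.

\subsection{Approximate solutions}

\begin{defn}
An \emph{approximate solution} is a nonnegative weak solution, with law in $\cX$, of
\[
\dd Y=\big(b(Y,\cL(Y(t)))+r+\sigma(Y)u\big)\dd t+\sigma(Y)\,\dd W,
\]
where $r$ and $u$ are progressively measurable. Its \emph{cost} $\frac12\ev\int_0^Tu^2\,\dd t$ and its \emph{defect} $d_1(\cL(Y(0)),\lambda)+\ev\int_0^T|r|\,\dd t$ are required to be finite. A sequence of approximate solutions \emph{approaches $\xi\in\hX$ at cost $c<\infty$} if the laws converge to $\xi$, the defects tend to $0$, and the upper limit of the costs is at most $c$.
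\end{defn}

If $\sup_t\ev Y(t)$ and the cost are at most $R$, the inequalities of Cauchy--Schwarz and Doob give
\begin{equation}\label{incr}
\ev\sup_{s\le t'\le t}|Y(t')-Y(s)|\le C\sqrt{t-s}+\ev\int_s^t|r|\,\dd t'.
\end{equation}
In particular, $\ev\|Y\|<\infty$.

Suppose that $\gamma_k\in\cX$ converge to $(\gamma,m)\in\hX$, and that $F$ is continuous with $F(x)/x\to F_\infty\in\rr$. Then $F(x)-F_\infty x$ is uniformly integrable under the $\gamma_k(t)$, so
\begin{equation}\label{rec}
\la\gamma_k(t),F\ra\to\la\gamma(t),F\ra+F_\infty z(t).
\end{equation}
The functions $\psi_L(x)=x^2/(x+L)$ thus detect the condensate:
\begin{equation}\label{zlim}
z(t)=\lim_{L\to\infty}\lim_{k\to\infty}\la\gamma_k(t),\psi_L\ra.
\end{equation}
They are convex and satisfy $0\le\psi_L'\le\min(1,2x/L)$, $x\psi_L'\le2\psi_L$ and $\psi_L''\le2/L$. Put $g_L=\sup_xg(x)\psi'_L(x)$. If $g$ vanishes at infinity, then $g_L\to0$.

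\begin{lemma}\label{tails}
Let $Y\ge0$ satisfy $\dd Y=(B+r+\sigma(Y)u)\,\dd t+\sigma(Y)\,\dd W$. Suppose that $\sup_t\ev Y(t)\le R$ and $|B|\le R(1+Y+Z)$ for a random variable $Z\ge0$. Then $\ev\psi_L(\|Y\|)\le C(\Delta+\sqrt\Delta)$, where
\[
\Delta=\ev\psi_L(Y(0))+\ev\psi_L(Z)+\frac1L+\ev\int_0^T|r|\,\dd t+g_L\Big(\ev\int_0^Tu^2\,\dd t\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Since $\psi_L'$ increases, $Z\psi_L'(Y)\le2\psi_L(Y)+2\psi_L(Z)$. The drift of $\psi_L(Y)$ is therefore bounded in absolute value by
\[
C\big(\psi_L(Y)+\psi_L(Z)+Y/L\big)+|r|+g_L\sqrt Y\,|u|.
\]
Gronwall's lemma gives $\sup_t\ev\psi_L(Y(t))\le C\Delta$. The quadratic variation of $\psi_L(Y)$ has density at most $2K\psi_L(Y)$, and Doob's inequality finishes the proof.
\end{proof}

\begin{prop}\label{limits}
Suppose that a sequence approaches $\xi=(\gamma,m)$ at cost $c$.
\begin{enumerate}[(i)]
\item If $c=0$, or if $g$ vanishes at infinity, then $\xi\in\cX$.
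\item If $\xi\in\cX$, then $\gamma$ is the law of a controlled solution of cost at most $c$.
\item Under Assumption \ref{A2}, the right-hand side of \eqref{formula} is at most $c$.
\end{enumerate}
\end{prop}

\begin{proof}
Denote the processes, controls and laws by $Y_k$, $u_k$ and $\gamma_k$. As the defects vanish, $\gamma(0)=\lambda$ and $z(0)=0$. Part (i) follows from Lemma \ref{tails} and \eqref{zlim}.

For (iii), put $b_t(x)=b(x,\gamma(t),z(t))$ and $\beta_t=\beta(\gamma(t),z(t))$. Consider finite sums
\[
\phi(t,\omega)=\sum_jh_j(\omega)F_j'(\omega(t))\mathbf 1_{(s_j,t_j]}(t),\qquad\theta(t)=\sum_j\theta_j\mathbf 1_{(s_j,t_j]}(t),
\]
where $F_j\in C_c^2(\rr)$, $\theta_j\in\rr$, and $h_j$ is a bounded continuous function of the path up to time $s_j$. Set
\begin{align*}
\ell={}&\sum_j\int h_j(\omega)\Big[F_j(\omega(t_j))-F_j(\omega(s_j))-\int_{s_j}^{t_j}\big(b_tF_j'+\tfrac12\sigma^2F_j''\big)(\omega(t))\,\dd t\Big]\gamma(\dd\omega)\\
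&+\sum_j\theta_j\Big[z(t_j)-z(s_j)-\int_{s_j}^{t_j}\beta_tz(t)\,\dd t\Big]
\end{align*}
and $G_{k,L}(t)=\big(\phi(t,Y_k)+\theta(t)\psi_L'(Y_k(t))\big)\sigma(Y_k(t))$. Apply It\^o's formula to $F_j(Y_k)$ and $\psi_L(Y_k)$. Weak convergence, Assumption \ref{A2}, \eqref{rec} and dominated convergence then give
\begin{gather*}
\lim_{L\to\infty}\lim_{k\to\infty}\ev\int_0^TG_{k,L}\,u_k\,\dd t=\ell,\\
\lim_{L\to\infty}\lim_{k\to\infty}\ev\int_0^TG_{k,L}^2\,\dd t=\int\!\!\int_0^T\phi^2\sigma(\omega(t))^2\,\dd t\,\dd\gamma+\alpha^2\int_0^T\theta^2z\,\dd t.
\end{gather*}
In the second limit the cross term is $O(1/L)$, because the $F_j$ have compact support.

By the Cauchy--Schwarz inequality, $\ell$ is a well-defined linear functional of the pair $(\sigma\phi,\alpha\sqrt z\,\theta)\in L^2(\gamma\otimes\dd t)\times L^2(\dd t)$, of norm at most $\sqrt{2c}$. The Riesz theorem represents it by a pair $(u,v)$, with $u$ predictable and
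\[
\frac12\int\!\!\int_0^Tu^2\,\dd t\,\dd\gamma+\frac12\int_0^Tv^2\,\dd t\le c.
\]
Taking all $F_j=0$, we find $z(t)=\int_0^t(\beta_sz+\alpha\sqrt z\,v)\,\dd s$ for every $t$. Taking $\theta=0$, we find that $\gamma$ solves the martingale problem with drift $b_t+\sigma u$ and diffusion coefficient $\sigma$. It is thus the law of a weak solution with control $u$ \cite[Proposition 5.4.6]{KS}. This proves (iii).

For (ii), use the same argument with $\theta=0$ and $b_t=b(\cdot,\gamma(t))$. The drifts now converge by Assumption \ref{A1}(a).
\end{proof}

\subsection{Proof of Corollary \ref{LLN}}

We assume Theorem \ref{T1} for the moment. The good rate function $I$ has a zero. By Proposition \ref{limits}(i) and (ii), every zero lies in $\cX$ and is the law of a solution of \eqref{ctrl} with $u=0$.

Let $\gamma$, $\gamma'$ be two such laws. The equations with the frozen drifts $b(\cdot,\gamma(t))$ and $b(\cdot,\gamma'(t))$ have unique strong solutions. Build these solutions $Y$, $Y'$ from the same initial value and Brownian motion. Their laws are $\gamma$, $\gamma'$. As in \cite[Proposition 4]{IS}, (F1) gives $\ev|Y(t)-Y'(t)|\le C\int_0^t\ev|Y-Y'|\,\dd s$, so $\gamma=\gamma'$.

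Hence $\rho^\infty$ is the only zero of $I$. Being good, $I$ has a positive infimum on every closed subset of $\hX$ that avoids $\rho^\infty$. The upper bound in Theorem \ref{T1} gives the claim. \qed

\subsection{A feedback control}

If two particles $X$, $Y$ use the same control $u$, their drifts differ by the term $(\sigma(X)-\sigma(Y))u$, to which Gronwall's lemma does not apply. A feedback can offset this term, except when $X$ is near $0$, where controls have almost no effect. There we use the positivity of $b(0,\cdot)$, through a correction to the function $|x-y|$.

\begin{prop}\label{track}
For each $R$ there is a constant $C$ with the following property. For every $N\ge1$ there is a continuous $f:\rr_+^2\to\rr$, with $|f(x,y)|\le CN\sqrt{x+y}$, for which the estimates below hold. Let $\tau\le T$ be a stopping time, and let $X,Y\ge0$ satisfy
\begin{equation}\label{pair}
\begin{aligned}
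\dd Y&=\big(b(Y,\mu(t))+r+\sigma(Y)u\big)\dd t+\sigma(Y)\,\dd W,\\
\dd X&=\big(b(X,\mu(t))+\sigma(X)(u+f(X,Y))\big)\dd t+\sigma(X)\,\dd W
\end{aligned}
\end{equation}
up to time $\tau$, where $\mu$, $r$, $u$ are progressively measurable, $\la\mu(t)\ra\le R$ and $|u|\le N\sigma(Y)$. Put $\mathcal E=\ev\big[|X(0)-Y(0)|+\int_0^\tau(|X-Y|+|r|)\,\dd t\big]$. Then
\begin{equation}\label{est}
\ev|X(\tau)-Y(\tau)|+\frac1N\,\ev\int_0^\tau f(X,Y)^2\,\dd t\le C\mathcal E,\qquad
\ev\Big[1\wedge\sup_{t\le\tau}|X-Y|\Big]\le C\sqrt{\mathcal E}.
\end{equation}
\end{prop}

\begin{proof}
\textit{Step 1: construction.} We shall choose a small $\vartheta\in(0,1/4]$ and then a large $A\ge1$. Let $\eta=1/(AN)$. Until $A$ is chosen, the constants $C$ and $c_0>0$ depend on neither $A$ nor $\eta$. Write $\sigma_1=\sigma(x)$, $\sigma_2=\sigma(y)$ and
\[
w=\sqrt{xy+\eta^2},\qquad p=\frac yw,\qquad q=\min(\sigma_1,|\sigma_1-\sigma_2|)+\sigma_1(1+p)\Big(1-\frac xy\Big)^+.
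\]
Fix a smooth $\chi:\rr_+\to[0,1]$ equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$, and set
\[
f=\frac A\eta\,\mathrm{sgn}(y-x)\,q,\qquad U=(w-\eta)\,\chi(x/y),\qquad V=|x-y|-\vartheta U.
\]
Terms containing $x/y$ are $0$ when $y=0$. The function $q$ is continuous and vanishes on the diagonal, and $\sigma_1p\le\sqrt{Ky}$. So $f$ is continuous and has the stated growth. From $0\le U\le\sqrt{xy}\,\mathbf 1_{\{x\le y/2\}}\le2|x-y|$ we get
\begin{equation}\label{Vcomp}
\tfrac12|x-y|\le V\le|x-y|.
\end{equation}

The function $U$ is smooth away from the origin. At the origin its gradient tends to $0$ and its second derivatives stay bounded. Apply It\^o's formula to $U(X,Y+\epsilon)$ and let $\epsilon\downarrow0$. Since $\sigma(0)=0$, we obtain It\^o's formula for $U(X,Y)$, with no contribution from the origin. By Tanaka's formula and (F1), $V(X,Y)$ is then a local martingale plus $\int_0^\cdot\Lambda\,\dd t$. We claim that, at $(X,Y)=(x,y)$,
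\begin{equation}\label{claim}
\Lambda\le C(|x-y|+|r|)-q^2/\eta.
\end{equation}

\medskip\noindent\textit{Step 2: the region $x\ge y/2$.} Here $U$ does not contribute. On the diagonal, $q=0$ and $\Lambda\le|r|$. Off the diagonal, \eqref{Q} gives $\sigma_2\le C\sigma_1$, and so $|\sigma_1-\sigma_2|\le Cq$. Also $p\le\sqrt2$, and so $q\le C\sigma_1$. Using $|u|\le\sigma_2/\eta$, we obtain
\[
\Lambda\le K_R|x-y|+|r|+|\sigma_1-\sigma_2|\frac{\sigma_2}\eta-\frac A\eta\sigma_1q\le K_R|x-y|+|r|-(A-C)\frac{\sigma_1q}\eta.
\]
This gives \eqref{claim} for large $A$.

\medskip\noindent\textit{Step 3: the region $x<y/2$.} With $b_1=b(x,\mu(t))$ and $b_2=b(y,\mu(t))$,
\begin{equation}\label{five}
\begin{aligned}
\Lambda={}&V_x\sigma_1f+(V_xb_1+V_yb_2)+(V_x\sigma_1+V_y\sigma_2)u\\
&-\tfrac\vartheta2\big(\sigma_1^2U_{xx}+2\sigma_1\sigma_2U_{xy}+\sigma_2^2U_{yy}\big)+V_yr.
\end{aligned}
\end{equation}
In this region $q/2\le\sigma_1(1+p)\le2q$ and $x/w\le1$. Moreover, $p\le2$ if $x\ge y/4$. Since $w-\eta\le xy/w$,
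\[
|U_x-p\chi/2|+|U_y|\le Cx/w,
\]
where $\chi=\chi(x/y)$ and the constant depends only on the function $\chi$. We can therefore fix $\vartheta$ so that
\[
c_0(1+p)\le-V_x\le C(1+p),\qquad|V_y|\le C.
\]
The first term of \eqref{five} is then at most $-c_0Aq^2/\eta$, and the last is at most $C|r|$.

For the second term, use $b_1\ge1/K_R-K_Rx$ and $xp=xy/w\le y$ to get
\[
V_xb_1+V_yb_2\le K_Ry-\tfrac\vartheta2b_1p\chi+C(1+y)\frac xw\le Cy-c_0p\chi+C\frac xw.
\]
If $y\ge1$, then $x/w\le y$. If $y<1$, then $x/w\le x/\eta\le Cq^2/\eta$, because $g$ is bounded below on $[0,1]$.

The third term is at most $C(q^2+\sigma_2^2)/(A\eta)$. We have
\[
\sigma_2^2\le C(q^2+\eta p\chi).
\]
Indeed, for $x\ge y/4$ this is immediate from \eqref{Q}. For $x<y/4$ we have $\chi=1$, and \eqref{Q} gives
\[
\sigma_2^2=\frac{xy\,\sigma_2^2}{w^2}+\frac{\eta^2\sigma_2^2}{w^2}\le2Kp^2\sigma_1^2+K\eta p.
\]

The fourth term is at most $Cq^2/\eta$. For $x<y/4$, we have $U_{xx}=-y^2/(4w^3)$, $U_{yy}=-x^2/(4w^3)$ and $U_{xy}\ge0$, while $x^2\sigma_2^2\le Ky^2\sigma_1^2$. So the term is at most $Cp^2\sigma_1^2/w$. For $x\ge y/4$, the second derivatives of $U$ are bounded by $C/w$, and $\sigma_2\le C\sigma_1$. In both cases we conclude with $w\ge\eta$.

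Adding up,
\[
\Lambda\le C(y+|r|)+(C-c_0A)\frac{q^2}\eta+\Big(\frac CA-c_0\Big)p\chi.
\]
As $y\le2|x-y|$, \eqref{claim} holds for a large $A$ that does not depend on $N$.

\medskip\noindent\textit{Step 4: conclusion.} We have $q^2/\eta=f^2/(A^3N)$. The first estimate in \eqref{est} follows from \eqref{Vcomp} and \eqref{claim} by localization and Fatou's lemma. If we also stop when $|X-Y|$ reaches a level $a$, it gives $P(\sup_{t\le\tau}|X-Y|\ge a)\le C\mathcal E/a$. This implies the second estimate.
\end{proof}

The extra cost in \eqref{est} is of the order of $N$ times the defect. A suitable truncation of the control makes this product small.

\begin{lemma}\label{trunc}
Suppose that a sequence approaches $\xi$ at cost $c$. Without changing the processes $Y_k$ or increasing the costs, one can arrange that $|u_k|\le N_k\sigma(Y_k)$ and that the defects are at most $\varepsilon_k>0$, where $N_k\ge1$ and $N_k\varepsilon_k\to0$.
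\end{lemma}

\begin{proof}
For $s\ge0$ we have $\sum_{j\ge1}2^js|u|\mathbf 1_{\{|u|>2^js\}}\le2u^2$. Hence, given $l\in\nn$, some $N\in\{2,4,\ldots,2^l\}$ satisfies
\[
N\,\ev\int_0^T\sigma(Y_k)|u_k|\mathbf 1_{\{|u_k|>N\sigma(Y_k)\}}\,\dd t\le\frac2l\,\ev\int_0^Tu_k^2\,\dd t.
\]
Set the control to zero on $\{|u_k|>N\sigma(Y_k)\}$, and add the removed drift to $r_k$. Finally, let $l=l_k\to\infty$ so slowly that $2^{l_k}$ times the original defect tends to $0$.
\end{proof}

We can now turn approximate solutions into exact ones.

\begin{prop}\label{correct}
If a sequence approaches $\xi=(\gamma,m)$ at cost $c$, then $I(\xi)\le c$.
\end{prop}

\begin{proof}
Let $R=\|m\|+2$ and apply Lemma \ref{trunc}. Fix a large $k$ and drop it from the notation, except in the cost $c_k$. Then $\ev Y(t)\le R-1$. Let $f$ be the feedback of Proposition \ref{track}. After enlarging the initial $\sigma$-field, choose $X(0)$ with law $\lambda$ and $\ev|X(0)-Y(0)|\le\varepsilon$.

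Take a grid of mesh $h$ in $[0,T]$, and let $t_h$ be the last grid point not exceeding $t$. By \eqref{incr}, $\int_0^T\ev|Y(t)-Y(t_h)|\,\dd t\le\varepsilon$ for small $h$. Using (F2), solve the second equation of \eqref{pair} with $\mu(t)=\cL(X(t_h))$, one grid interval at a time.

As long as $\la\mu(t)\ra\le R$, the drift of $X$ is bounded in absolute value by $C_N(1+X+\|Y\|)$, so $X$ has bounded mean. The process $Y$ solves the first equation of \eqref{pair} with $r$ replaced by a process $\tilde r$ satisfying
\[
\ev|\tilde r(t)|\le\ev|r(t)|+C\,\ev|Y(t)-Y(t_h)|+C\,\ev|X(t_h)-Y(t_h)|.
\]
By \eqref{est} and Gronwall's lemma, $\ev|X(t)-Y(t)|\le C\varepsilon$ up to the end of the current interval, with $C$ independent of $k$ and $h$. For large $k$ this is at most $1$, so the bound $\la\mu(t)\ra\le R$ passes to the next interval. The estimates therefore hold on $[0,T]$. By \eqref{est},
\[
D(\cL(X),\cL(Y))\le C\sqrt\varepsilon,\qquad\frac12\ev\int_0^T(u+f(X,Y))^2\,\dd t\le c_k':=\big(\sqrt{c_k}+C\sqrt{N\varepsilon}\big)^2.
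\]

Now let $h\to0$ with $k$ fixed. The bound on the drift gives $\ev\sup_{s\le t'\le t}|X(t')-X(s)|\le C_k\sqrt{t-s}$. So $X$ is an approximate solution with defect $O(\sqrt h)$, and its mean is equicontinuous as $h$ varies. The laws of $X$ are tight, since $\ev\|X\|$ is bounded and both coefficients of $X$ are bounded by $C_N(1+\|X\|+\|Y\|)$. They thus have a limit point $\gamma_k'$ in $\hX$. Lemma \ref{tails}, with the whole drift as $B$ and $Z=\|Y\|$, shows through \eqref{zlim} that $\gamma_k'\in\cX$. By Proposition \ref{limits}(ii), $J(\gamma_k')\le c_k'$.

As $k\to\infty$, we have $\gamma_k'\to\xi$ and $\limsup c_k'\le c$. Hence $I(\xi)\le c$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

By definition, $I$ is lower semicontinuous and $I\le J$ on $\cX$. Proposition \ref{limits}(ii) gives $I\ge J$ on $\cX$. We prove exponential tightness in Step 1, the upper bound for compact sets in Step 2, and the lower bound in Step 3. Together these give the full principle and the goodness of $I$ \cite[Lemma 1.2.18]{DZ}.

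\medskip\noindent\textit{Step 1.} Let $|\cdot|_{1/3}$ be the H\"older seminorm of order $1/3$. For a Brownian motion on a bounded interval, it has Gaussian tails.

The process $\log(1+m^n)$ has bounded drift, and its quadratic variation has density at most $C/n$. A time change gives $|\log(1+m^n)|_{1/3}\le C+Cn^{-1/2}|B|_{1/3}$ for a Brownian motion $B$ on a fixed interval. So $m^n$ is exponentially tight in $\cC$.

Until $m^n$ reaches $R$, the processes $\log(1+X_i)$ have bounded coefficients and orthogonal martingale parts. Knight's theorem \cite[Section V.1]{RY} provides independent Brownian motions $B_i$ on a fixed interval such that
\[
|\log(1+X_i)|_{1/3}\le C(1+|B_i|_{1/3})\quad\text{on }\{\|m^n\|<R\}.
\]
The sets $\big\{\gamma:\int(\omega(0)+|\log(1+\omega)|_{1/3})\,\gamma(\dd\omega)\le L\big\}$ are compact in $M_1(\cC)$. Choosing first $R$ and then $L$ large, we obtain exponential tightness of $\rho^n$ in $M_1(\cC)$ from Chernoff's bound. As $\hX$ is closed in $M_1(\cC)\times\cC$, the sequence is exponentially tight in $\hX$.

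\medskip\noindent\textit{Step 2.} By the usual covering argument, it suffices to show for each $\xi=(\gamma,m)$ that
\begin{equation}\label{local}
I(\xi)\le c:=\sup_k\liminf_{n\to\infty}-\frac1n\log P\big(D(\rho^n,\xi)\le1/k\big).
\end{equation}
We condition the system and follow a randomly chosen particle, in the spirit of \cite{Cs}. Assume $c<\infty$, put $R=\|m\|+1$ and fix $k$. For infinitely many $n$, the event $\{D(\rho^n,\xi)\le1/k\}$ has probability at least $e^{-n(c+1/k)}$. On this event $\|m^n\|\le R$, so all particles stay in $[0,nR]$.

Cover $[0,nR]$ by $O(k\log n)$ of the cells
\[
\big[(1+1/k)^j-1,\ (1+1/k)^{j+1}-1\big),\quad j\ge0.
\]
Record the number of particles in each cell at each time $t_l=lT/k$, $0\le l\le k$. There are $\exp(O(k^2\log^2n))$ possible records. Hence we can find $n=n_k\ge k$ and an event $\Gamma\subset\{D(\rho^n,\xi)\le1/k\}$ on which the record is constant, with $P(\Gamma)\ge e^{-n(c+2/k)}$. Two points $x$, $x'$ of one cell satisfy $|x-x'|\le(1+x)/k$. So any two values taken by $\rho^n(t_l)$ on $\Gamma$ are within $d_1$-distance $(1+R)/k$.

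Work under $Q=P(\cdot\,|\,\Gamma)$, and let the $u_i$ be given by (F3). Add to the initial $\sigma$-field an independent index $\iota$, uniform on $\{1,\ldots,n\}$. Then $Y=X_\iota$ and $u=u_\iota$ satisfy, for a Brownian motion $W$,
\begin{equation}\label{tag}
\dd Y=\big(b(Y,\rho^n(t))+\sigma(Y)u\big)\dd t+\sigma(Y)\,\dd W,\qquad\frac12\ev\int_0^Tu^2\,\dd t=-\frac1n\log P(\Gamma).
\end{equation}
The law of $Y$ is $\gamma_k=\ev_Q\rho^n\in\cX$. By convexity, $D(\gamma_k,\xi)\le1/k$, and $d_1(\rho^n(t_l),\gamma_k(t_l))\le(1+R)/k$ almost surely. Since $\|m^n\|\le R$, estimate \eqref{incr} holds for \eqref{tag} with $r=0$. Thus, for $t\in[t_l,t_{l+1}]$,
\[
\ev\,d_1(\rho^n(t),\gamma_k(t))\le\frac{1+R}k+2\,\ev|Y(t)-Y(t_l)|\le\frac C{\sqrt k},
\]
where $C$ also depends on $c$. Put $r=b(Y,\rho^n(t))-b(Y,\gamma_k(t))$. Averaging first over $\iota$, we get
\[
\ev|r(t)|\le K_R(1+R)\,\ev\,d_1(\rho^n(t),\gamma_k(t))\le C/\sqrt k.
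\]
Moreover, $\gamma_k(0)=\rho^{n_k}(0)\to\lambda$. We have constructed a sequence that approaches $\xi$ at cost $c$, and Proposition \ref{correct} gives \eqref{local}.

\medskip\noindent\textit{Step 3.} Let $O\subset\hX$ be open. Then $\inf_OI=\inf_{O\cap\cX}J$. It therefore suffices to take a controlled solution $Y$ with law $\gamma\in O$ and finite cost $c$, and to show that
\begin{equation}\label{lower}
\liminf_{n\to\infty}\frac1n\log P(\rho^n\in O)\ge-c.
\end{equation}
Apply Lemma \ref{trunc} to the constant sequence. It lets us regard $Y$ as an approximate solution with $|u|\le N\sigma(Y)$ and defect at most $\varepsilon$, where $N\varepsilon$ is as small as we wish. Let $R=\sup_t\la\gamma(t)\ra+1$, and let $f$ be the corresponding feedback.

Take independent copies $(Y_i,u_i,r_i,W_i)$, $i\le n$, under a probability measure $Q$. Relabel them so that the $Y_i(0)$ are in the same order as the $X_i(0)$. The relabeling is known at time $0$, so the $W_i$ remain independent Brownian motions. Let $\zeta_n$ be the distance from $\frac1n\sum_i\delta_{Y_i}$ to $\gamma$ in $\tilde M_1(\cC)$. Since $\ev\|Y\|<\infty$, the law of large numbers gives $\ev\zeta_n\to0$. Using (F2), solve
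\[
\dd\bar X_i=\big(b(\bar X_i,\bar\rho^n(t))+\sigma(\bar X_i)\bar u_i\big)\dd t+\sigma(\bar X_i)\,\dd W_i,\qquad\bar u_i=u_i+f(\bar X_i,Y_i),
\]
where $\bar X_i(0)=X_i(0)$ and $\bar\rho^n=\frac1n\sum_i\delta_{\bar X_i}$.

Put $e(t)=\frac1n\sum_i|\bar X_i(t)-Y_i(t)|$. The ordering gives $\ev e(0)\to0$, and $d_1(\bar\rho^n(t),\gamma(t))\le e(t)+\zeta_n$. Fix $a\in(0,1]$. Let $\tau$ be the first time at which $d_1(\bar\rho^n(t),\gamma(t))\ge a$, or $T$ if there is none. Up to $\tau$, each pair $(\bar X_i,Y_i)$ solves \eqref{pair} with $\mu=\bar\rho^n$ and with $r$ replaced by $\tilde r_i=r_i+b(Y_i,\gamma(t))-b(Y_i,\bar\rho^n(t))$. We have
\[
\frac1n\sum_i|\tilde r_i-r_i|\le K_R(1+R+\zeta_n)\min(1,e+\zeta_n)\le C(e+\zeta_n).
\]
Average \eqref{est} over $i$ and apply Gronwall's lemma to $\ev e(t\wedge\tau)$. For large $n$ and all stopping times $\tau'\le\tau$, this yields
\begin{gather*}
\ev e(\tau')\le C\varepsilon,\qquad\frac1n\sum_i\ev\Big[1\wedge\sup_{t\le\tau}|\bar X_i-Y_i|\Big]\le C\sqrt\varepsilon,\\
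H_n:=\frac12\sum_i\ev\int_0^\tau\bar u_i^2\,\dd t\le n\big(\sqrt c+C\sqrt{N\varepsilon}\big)^2.
\end{gather*}
In particular, $Q(\sup_{t\le\tau}e\ge\sqrt\varepsilon)\le C\sqrt\varepsilon$. Note that $\tau=T$ whenever $\sup_{t\le\tau}e+\zeta_n<a$. Consequently, $\pi_n=Q(\tau=T,\ \bar\rho^n\in O)$ satisfies $\liminf_n\pi_n\to1$ as $\varepsilon\to0$.

Let $\tau_j$ be the minimum of $\tau$ and the time at which $\sum_i\int_0^t\bar u_i^2\,\dd s$ reaches $j$. Girsanov's theorem gives a measure $Q_j$ under which the $W_i+\int_0^{\cdot\wedge\tau_j}\bar u_i\,\dd t$ are independent Brownian motions, and $H(Q|Q_j)\le H_n$. Up to $\tau_j$, the process $\bar X$ agrees with the strong solution of \eqref{SDE} driven by these Brownian motions. Therefore $P(\rho^n\in O)\ge Q_j(\tau_j=T,\ \bar\rho^n\in O)$. Applying (F4) and letting $j\to\infty$, we get
\[
\log P(\rho^n\in O)\ge-(H_n+\log2)/\pi_n.
\]
Let $n\to\infty$ and then $N\varepsilon\to0$ to obtain \eqref{lower}. \qed

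\subsection{Proof of Theorem \ref{T2}}

\noindent\textit{Step 1: part (i).} We claim that for all $a,c>0$ there is an $L$ with
\begin{equation}\label{ui}
P\Big(\frac1n\sum_i\psi_L(\|X_i\|)>a\Big)\le e^{-cn},\quad n\in\nn.
\end{equation}
Choose $R$ so that $P(\|m^n\|>R)\le e^{-cn}/2$ for large $n$. Let $\Gamma$ be the intersection of the event in \eqref{ui} with $\{\|m^n\|\le R\}$. If $P(\Gamma)\ge e^{-cn}/2$, then the process $Y$ in \eqref{tag} has cost at most $c+1$ and satisfies $\ev\psi_L(\|Y\|)\ge a$. Since $g_L\to0$ and $\sup_n\la\rho^n(0),\psi_L\ra\to0$, Lemma \ref{tails} rules this out for large $L$, uniformly in $n$. This proves \eqref{ui} for large $n$. Increasing $L$ covers the remaining $n$.

Apply \eqref{ui} to the pairs $(1/j,c+j)$, $j\in\nn$, and combine it with exponential tightness in $M_1(\cC)$. This shows that $\rho^n$ is exponentially tight in $\tilde M_1(\cC)$, a space that embeds continuously in $\cX$. The lower bound of Theorem \ref{T1}, applied to the complements of compact subsets of $\tilde M_1(\cC)$, shows that $I=\infty$ outside $\tilde M_1(\cC)$. The inverse contraction principle \cite[Lemma 4.1.5 and Corollary 4.2.6]{DZ} gives the large deviation principle on $\tilde M_1(\cC)$, and hence on $\cX$.

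\medskip\noindent\textit{Step 2: one large particle.} In part (ii) we have $\inf g>0$. We show that
\begin{equation}\label{big}
P\big(\max_i\|X_i\|\ge n\big)\ge e^{-Cn}\quad\text{for large }n.
\end{equation}
Choose $b_0>0$ and $a\in(0,b_0T/4]$ such that $b(x,\mu)\ge b_0$ whenever $x,\la\mu\ra\le a$. Let $\tau$ be the first time at which some particle is at or above $a$, and let $\iota$ be the least index of such a particle. The equation for $X_1$ gives $b_0\ev[\tau\wedge T]\le a$, so $P(\tau\le T/2)\ge1/2$.

Let $Q$ be the measure under which $W_\iota$ acquires the drift $A\sqrt n$ after time $\tau$. Then $H(Q|P)\le A^2nT/2$. By (F4) and the exponential tightness of $m^n$, we have $Q(\|m^n\|>\sqrt n)\to0$. While $m^n\le\sqrt n$ and $X_\iota\in[a/4,n]$, the $Q$-drift of $\sqrt{X_\iota}$ after $\tau$ is
\[
\frac{b(X_\iota,\rho^n(t))}{2\sqrt{X_\iota}}-\frac{g(X_\iota)^2}{8\sqrt{X_\iota}}+\frac{A\sqrt n}2\,g(X_\iota)\ge\frac{4\sqrt n}T,
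\]
provided that $A$ is a large constant. The martingale part $M$, started at time $\tau$, has quadratic variation with density at most $K/4$. By the exponential martingale inequality, with $Q$-probability tending to $1$,
\[
M(t)>-\sqrt a/2-2\sqrt n\,(t-\tau)/T\quad\text{for all }t\in[\tau,T].
\]
On these events $\sqrt{X_\iota(t)}>\sqrt a/2+2\sqrt n\,(t-\tau)/T$ until $X_\iota$ reaches $n$. If also $\tau\le T/2$, it reaches $n$ by time $T$. So the event in \eqref{big} has $Q$-probability at least $1/3$ for large $n$, and (F4) gives \eqref{big}.

\medskip\noindent\textit{Step 3: part (ii).} Let $F_n$ be the set of empirical measures of $n$ paths, at least one of which has norm at least $n$. Each $F_n$ is closed in $\cX$. So is $F=\bigcup_nF_n$. Indeed, the marginals of a convergent sequence in $\cX$ are uniformly integrable, uniformly in time, whereas each $\gamma\in F_n$ satisfies $\int_{[n,\infty)}x\,\dd\gamma(t)\ge1$ for some $t$.

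We have $J=\infty$ on $F$. To see this, note that a controlled solution is almost surely not identically $0$, because $b(0,\cdot)>0$. The difference of two independent copies therefore has positive quadratic variation. Hence its law has no atoms.

Suppose that a large deviation principle held on $\cX$ with rate function $J'$. Its lower bound and \eqref{local} would give $J'\ge J$. Its upper bound would then give $\frac1n\log P(\rho^n\in F)\to-\infty$, contradicting \eqref{big}. \qed

\begin{rmk}\label{pos}
Suppose that we only know $b(0,\cdot)>0$. The uniform bound entered only in Proposition \ref{track}, as a lower bound on $b(0,\mu(t))$. In Step 3 of section 2.4 such a bound holds once $a$ is small, because $\{\gamma(t):t\in[0,T]\}$ is $d_1$-compact. In Step 2 of that section, Proposition \ref{limits} can replace Proposition \ref{correct} if $\xi\in\cX$ or if $g$ vanishes at infinity. Thus Theorem \ref{T2} remains true, and so does Theorem \ref{T1} when $g\to0$.
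\end{rmk}

\begin{exm}\label{ex}
Without \eqref{Q}, there may be no large deviation principle on $\hX$. Let $b\equiv1$. Take an integer $x_1\ge T+16$ and put $x_{k+1}=x_k^4$. Let $\sigma(x)=\sqrt x$ outside the intervals $(x_k,4x_k)$, let $\sigma=1/x_{k+1}$ on $[2x_k,3x_k]$, and interpolate linearly. Start all particles at $1$, except that $X_1(0)=x_k^2$ when $n=x_k^3$. Apart from \eqref{Q}, Assumption \ref{A1} holds with $\lambda=\delta_1$. So do the hypotheses of \cite{IS}.

For a particle started at $1$ to reach $3x_k$, the martingale $\int\mathbf 1_{[2x_k,3x_k]}(X)\sigma(X)\,\dd W$ must reach modulus $1$. This has probability at most $2\exp(-x_{k+1}^2/(2T))$. Hence $\|X\|$ has all exponential moments. Consider the continuous functions
\[
\Phi_L(\gamma,m)=\sup_t\big(m(t)-\la\gamma(t),x\wedge L\ra\big)
\]
on $\hX$. If $n$ is not of the form $x_k^3$, Chernoff's bound gives $P(\Phi_L(\rho^n)>1/2)\le e^{-c_Ln}$, where $c_L\to\infty$ as $L\to\infty$.

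If $n=x_k^3$, then $\sigma(x)=\sqrt x$ on $[x_k^2/4,n]$. The argument for \eqref{big}, with $\tau=0$ and $a=x_k^2$, gives $P(\Phi_L(\rho^n)\ge3/4)\ge e^{-Cn}$ for large $k$, with $C$ independent of $L$. A rate function would thus have infimum at least $c_L$ on $\{\Phi_L>1/2\}$, and at most $C$ on the smaller set $\{\Phi_L\ge3/4\}$. This is impossible for large $L$.
\end{exm}

\subsection{Proof of Theorem \ref{T3}}

By Proposition \ref{limits}(iii), $I(\gamma,m)$ is at least the right-hand side of \eqref{formula}. Suppose that the latter is finite. Write $\dot z=\beta_tz+\alpha\sqrt z\,v$, where $\beta_t=\beta(\gamma(t),z(t))$ and $v=0$ on $\{z=0\}$. The second term of \eqref{formula} then equals $\frac12\int_0^Tv^2\,\dd t$. Let $(Y,u)$ be a solution of finite cost in the definition of $J_z(\gamma)$. We place the condensate on an event of probability $1/k$.

Let $Z_k$ be a weak solution of
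\[
\dd Z_k=k\dot z\,\dd t+\sigma(Z_k)\,\dd W,\qquad Z_k(0)=k^{3/4},
\]
stopped at the time $\tau_k$ at which it hits $0$. Its martingale part $M_k$ is bounded below, so $\ev Z_k(t)\le Ck$ and $\ev\|M_k\|^2\le Ck$. Since $z\ge0$, hitting $0$ requires $\|M_k\|\ge k^{3/4}$. Therefore
\[
P(\tau_k\le T)\to0,\qquad\ev\|Z_k/k-z\|\to0.
\]
By an independent choice at time $0$, let $(Y_k,u_k)$ equal $(Y,u)$ with probability $1-1/k$, and $(Z_k,\sqrt k\,v)$ with probability $1/k$. The laws $\gamma_k$ of $Y_k$ converge to $(\gamma,m)$, and the costs are at most $\frac12\ev\int_0^Tu^2\,\dd t+\frac12\int_0^Tv^2\,\dd t$. As an approximate solution, $Y_k$ has defect at most
\begin{align*}
&\frac{k^{3/4}+\la\lambda\ra}k+\ev\int_0^T\big|b(Y,\gamma_k(t))-b(Y,\gamma(t),z(t))\big|\,\dd t\\
&\qquad+\ev\int_0^T\Big|\dot z\,\mathbf 1_{\{t<\tau_k\}}-\frac{b(Z_k,\gamma_k(t))}k-\frac{\sigma(Z_k)}{\sqrt k}\,v\Big|\,\dd t.
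\end{align*}
By Assumption \ref{A2} and dominated convergence, the second term tends to $0$. For the same reasons, $b(Z_k,\gamma_k(t))/k\to\beta_tz$ in $L^1(P\otimes\dd t)$ and $\sigma(Z_k)/\sqrt k\to\alpha\sqrt z$ in $L^2(P\otimes\dd t)$. So the third term tends to $0$ as well. Apply Proposition \ref{correct} and take the infimum over $(Y,u)$. \qed

\section{A case study}

In the interbank lending model of \cite{IS}, $X_i$ is the reserve of bank $i$, and
\begin{equation}\label{bank}
b(x,\mu)={\bm\delta}+(\la\mu\ra-x)\,\varphi(\mu),\qquad\sigma(x)=2\sqrt x.
\end{equation}
The constant ${\bm\delta}>0$ is a growth rate. The lending intensity $\varphi\ge0$ is bounded and $d_1$-Lipschitz. This drift is globally Lipschitz only if $\varphi$ is constant, but it always satisfies Assumption \ref{A1}(a). Theorem \ref{T1}, Theorem \ref{T2}(ii) and Corollary \ref{LLN} therefore apply for every such $\varphi$.

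If $\varphi(\mu)=\Phi(\mu,\la\mu\ra)$ with $\Phi$ continuous on $M_1(\rr_+)\times\rr_+$, then Assumption \ref{A2} holds too. For $\varphi\equiv\kappa>0$, which we assume from now on, Theorem \ref{T3} reads
\begin{equation}\label{bankI}
I(\gamma,m)=J_z(\gamma)+\int_0^T\frac{(\dot z+\kappa z)^2}{8z}\,\mathbf 1_{\{z>0\}}\,\dd t,
\end{equation}
and the drift in $J_z$ is ${\bm\delta}+\kappa(\la\gamma(t)\ra-x)+\kappa z(t)$. So the large banks lend out their capital at rate $\kappa$, and each ordinary bank receives the inflow $\kappa z$.

\subsection{The largest bank}

A large deviation principle on $\cX$ with a good rate function would make a bank of size comparable to $n$ superexponentially unlikely. The actual rate is finite.

\begin{prop}
For every $a>0$,
\[
\lim_{n\to\infty}\frac1n\log P\big(\max_iX_i(T)\ge an\big)=-\frac{\kappa a}{2(1-e^{-\kappa T})}.
\]
\end{prop}

\begin{proof}
For $n\ge L^2$, the event implies that $\rho^n$ lies in the closed set
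\[
F_L=\big\{(\gamma,m):\ m(T)-\la\gamma(T),x\wedge L\ra\ge a-1/L\big\}.
\]
These sets decrease to $\{z(T)\ge a\}$. As $I$ is good, $\inf_{F_L}I$ increases to $\inf_{\{z(T)\ge a\}}I$. Suppose that $\dot z=-\kappa z+2\sqrt z\,v$, $z(0)=0$ and $z(T)\ge a$. On $\{z>0\}$, the function $e^{\kappa t/2}\sqrt z$ has derivative $e^{\kappa t/2}v$. Integrating from the last zero of $z$ and using the Cauchy--Schwarz inequality, we get
\[
ae^{\kappa T}\le\frac{e^{\kappa T}-1}\kappa\int_0^Tv^2\,\dd t.
\]
With \eqref{bankI}, this gives the upper bound.

For the lower bound, let $\dd Z=({\bm\delta}-\kappa Z)\,\dd t+2\sqrt Z\,\dd W_1$ with $Z(0)=0$. Tanaka's formula for $(Z-X_1)^+$ and (F1) give $Z\le X_1$. The variable $Z(T)$ has the Gamma distribution with shape ${\bm\delta}/2$ and scale $2(1-e^{-\kappa T})/\kappa$, whose tail has the required rate.
\end{proof}

\subsection{The weak topology}

By contraction, $\rho^n$ satisfies a large deviation principle on $M_1(\cC)$ with the good rate function $J^{\mathrm w}(\gamma)=\inf_mI(\gamma,m)$. This topology does not see the large banks, but it does see their lending. As a result, $J$ need not be the rate function even here.

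\begin{prop}
If ${\bm\delta}+\kappa(\la\lambda\ra+{\bm\delta}T)<2$, then there are $\gamma\in\cX$ with $J(\gamma)=\infty$ and $J^{\mathrm w}(\gamma)$ arbitrarily small.
\end{prop}

\begin{proof}
Put $z(t)=\epsilon t^2$, $y(t)=\la\lambda\ra+{\bm\delta}t+\kappa\epsilon t^3/3$ and $m=y+z$, with $\epsilon>0$ so small that ${\bm\delta}+\kappa\|m\|\le2$. Let $\gamma$ be the law of the solution of
\[
\dd Y=\big({\bm\delta}+\kappa(m(t)-Y)\big)\dd t+2\sqrt Y\,\dd W,\qquad\cL(Y(0))=\lambda.
\]
Then $\ev Y(t)=y(t)$, so $(\gamma,m)$ has condensate $z$ and $J_z(\gamma)=0$. By \eqref{bankI},
\[
J^{\mathrm w}(\gamma)\le\frac\epsilon8\int_0^T(2+\kappa t)^2\,\dd t.
\]

Suppose that a controlled solution $(Y',u)$ of finite cost has law $\gamma$. For $\eta>0$, apply It\^o's formula to $\log(Y+\eta)$ and $\log(Y'+\eta)$, and compare expectations. For almost every $t$,
\[
\kappa z(t)\,\ev\frac1{Y(t)+\eta}=\ev\frac{2\sqrt{Y'(t)}\,u(t)}{Y'(t)+\eta}\le2\Big(\ev[u(t)^2]\ \ev\frac1{Y(t)+\eta}\Big)^{1/2}.
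\]
Letting $\eta\downarrow0$ along a sequence, we find $\ev[1/Y(t)]<\infty$ for almost every $t$. On the other hand, the drift of $Y$ is at most $2$. So $Y$ is dominated by the squared modulus of a planar Brownian motion, whose reciprocal has infinite expectation at every $t>0$. This contradiction shows that $J(\gamma)=\infty$.
\end{proof}

\end{document}
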